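# Exact radio-frequency spectra of spin-orbit-coupled molecules with final-state interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the radio-frequency response of a molecule of two spin-orbit-coupled fermions when the transferred atom interacts with its partner. The coupling is any linear function of momentum, and the Zeeman field and total momentum are arbitrary. We obtain the propagator of the final pair in closed form, as an incomplete elliptic integral. It determines the number and energies of the final bound states, and leads to threshold laws and an exact high-frequency tail. For a Rashba molecule at rest the whole spectrum is elementary. Any nonzero final-state scattering length in the probed channel then adds a bound-bound line and replaces the threshold step predicted by Hu *et al.* with a logarithmic onset.

## I. Introduction

Raman lasers can tie the spin of a neutral atom to its momentum. This synthetic spin-orbit coupling was first produced in a Bose gas [1] and then in Fermi gases of $^{40}$K and $^{6}$Li [2]. It changes even the two-body problem. Molecules acquire triplet components, and for sufficiently symmetric couplings they exist at every scattering length [3,4].

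Hu, Pu, Zhang, Peng and Liu [5] calculated the radio-frequency (rf) spectrum of such a molecule at rest, for equal Rashba and Dresselhaus coupling and for pure Rashba coupling. Peng *et al.* [6] included moving molecules and a trap, and Fu *et al.* [7] compared measurements with a many-body theory. All three works treat the transferred atom as free. As noted in Ref. [7], this is reasonable for $^{40}$K but usually not for $^{6}$Li.

Without spin-orbit coupling, final-state effects are known for molecular line shapes in three [8] and two [9] dimensions, for the clock shift [10], and for the high-frequency tail [11]. With it, momentum and rf tails have been related to contact parameters [12], and dimers with a spinless partner have been studied for Rashba and isotropic couplings [13]. The Green's function at the origin is known for Rashba coupling in a perpendicular field [14]. For generic anisotropy, even the zero-field binding threshold was obtained numerically [3]. We know of no line shape that includes both spin-orbit coupling and final-state interactions.

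In this paper we derive that line shape for every linear coupling, Zeeman field and total momentum. The main new tool is the closed-form propagator, Eqs. (8) and (9). The spectra of Ref. [5] are the special cases in which the final-state scattering lengths vanish.

Section II defines the model, and Sec. III solves it for a general coupling. Sections IV and V make the solution explicit for the two couplings of Ref. [5], the latter together with all time-reversal-invariant couplings. Section VI concludes.

## II. Radio-frequency spectroscopy with an interacting third state

We set $\hbar=m=1$ and write $\int_{\bf p}=\int d^3p/(2\pi)^3$, with a spherical cutoff that is sent to infinity. An atom in the states $\uparrow,\downarrow$ has the Hamiltonian $k^2/2+M({\bf k})$, where

$$M({\bf k})=M^{(0)}+\sum_{j=x,y,z}k_jM^{(j)} \tag{1}$$

and the four $2\times2$ matrices are Hermitian. An atom in state 3 has energy $k^2/2$. The probe turns $\downarrow$ into 3 at fixed ${\bf k}$. A momentum kick from the probe can be absorbed in $M$ by relabeling momenta.

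The pairs $\uparrow\downarrow$, $\uparrow3$ and $\downarrow3$ have contact interactions with scattering lengths $a_s$, $a_\uparrow$ and $a_\downarrow$. Each is regularized by $1/U=1/(4\pi a)-\int_{\bf p}p^{-2}$. We put $\alpha={\rm diag}(1/a_\uparrow,1/a_\downarrow)$, which is finite unless stated otherwise.

The total momentum ${\bf K}$ is conserved, so we drop the energy $K^2/4$. The spectator has momentum ${\bf K}/2+{\bf p}$ and the transferred atom has ${\bf K}/2-{\bf p}$. With $M_{1,2}=M({\bf K}/2\pm{\bf p})$, the free Hamiltonians before and after the transfer are

$$H_i=p^2+M_1\otimes1+1\otimes M_2,\qquad H_f=p^2+M_1 . \tag{2}$$

Let $E_0$ be the energy of the molecule and $\chi$ the state that the rf operator produces from it. The golden rule gives the Franck-Condon factor

$$F(\omega)=\frac1\pi{\rm Im}\,R,\qquad R=\langle\chi|({\cal H}_f-E)^{-1}|\chi\rangle,\qquad E=E_0+\omega+i0, \tag{3}$$

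where ${\cal H}_f$ is $H_f$ plus the final-state interactions.

## III. Arbitrary linear spin-orbit coupling

### A. Solution for the free pair

Completing the square shifts ${\bf p}$ by a constant and gives

$$H_f=q^2+c+{\bf y}\cdot\boldsymbol\sigma,\qquad {\bf y}=A{\bf q}+{\bf b}. \tag{4}$$

The real $3\times3$ matrix $A\ne0$ describes the coupling. The vector ${\bf b}$ contains the Zeeman field and the effect of ${\bf K}$. The shift does not change our integrals, because its leading surface term is odd in direction.

Let $B=AA^T$ have largest eigenvalue $\beta$, with multiplicity $d$. Put $u=c-E$ and $G=(H_f-E)^{-1}$. We need the matrix

$${\cal K}=-4\pi\int_{\bf p}\left(G-p^{-2}\right), \tag{5}$$

which would equal $\sqrt u$ for ${\bf y}=0$. For $t>\beta$ define

$$W(t)=\frac t4+{\bf b}^T(t-B)^{-1}{\bf b},\quad {\bf n}(t)=2(t-B)^{-1}{\bf b},\quad \Delta(t)=\sqrt{\det(t-B)}. \tag{6}$$

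The function $W$ is convex, with $W'=(1-{\bf n}^2)/4$. Let $t_c\ge\beta$ be the infimum of the $t>\beta$ with $|{\bf n}|<1$. Let $u_c$ and ${\bf n}_c$ be the limits of $W$ and ${\bf n}$ at $t_c$.

We first locate the continuum. For any unit vector ${\bf e}$,

$$q^2-{\bf e}\cdot{\bf y}=\left|{\bf q}-\tfrac12A^T{\bf e}\right|^2+\tfrac14({\bf e}-{\bf n})^T(t-B)({\bf e}-{\bf n})-W(t). \tag{7}$$

Hence $q^2-|{\bf y}|\ge-u_c$. If $t_c>\beta$, equality holds for ${\bf e}={\bf n}_c$ and ${\bf q}=A^T{\bf e}/2$. If $t_c=\beta$, then ${\bf b}$ and ${\bf n}_c$ are orthogonal to the top eigenspace of $B$. Equality then holds when ${\bf e}-{\bf n}_c$ lies in that eigenspace. The continuum therefore starts at $E_{\rm th}=c-u_c$. These are the two cases familiar from quadratic optimization on a sphere [15].

For $u>u_c$, let $t>t_c$ be the unique root of $W(t)=u$. Our central result is

$$\frac{d{\cal K}}{du}=4\pi\int_{\bf p}G^2=\frac{t}{\Delta(t)}\,\big[1+{\bf n}(t)\cdot\boldsymbol\sigma\big]^{-1}, \tag{8}$$

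$${\cal K}=\frac{\sqrt t}{2}-\frac14\int_t^\infty dt'\left\{\frac{t'\,[1-{\bf n}(t')\cdot\boldsymbol\sigma]}{\Delta(t')}-\frac1{\sqrt{t'}}\right\}. \tag{9}$$

Equation (8) is algebraic. Equation (9) is an incomplete elliptic integral, and is elementary whenever two eigenvalues of $B$ coincide.

To prove them, we make the spin dependence Gaussian in ${\bf q}$. Let $\Gamma$ consist of the two rays $3\beta+re^{\pm3\pi i/4}$, $r\ge0$, traversed upward. For $\tau>0$,

$$e^{-\tau{\bf y}\cdot\boldsymbol\sigma}=\frac{\sqrt{\pi\tau}}{2}\int_\Gamma\frac{dt}{2\pi i\sqrt t}\left(1-\frac{2{\bf y}\cdot\boldsymbol\sigma}{t}\right)e^{\tau(t/4+{\bf y}^2/t)} . \tag{10}$$

This follows by expanding in ${\bf y}^2$ and using Hankel's integral for the reciprocal gamma function. The two terms sum to the series of $\cosh\tau|{\bf y}|$ and $\sinh\tau|{\bf y}|$.

On $\Gamma$ we have $|t|>2\beta$. After multiplication by $e^{-\tau q^2}$, the integral over ${\bf q}$ and $t$ therefore converges absolutely. The Gaussian in ${\bf q}$ has determinant $\det(1-B/t)$. At its stationary point ${\bf y}=t{\bf n}/2$, and the full exponent equals $\tau W(t)$. Thus

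$$\int_{\bf q}e^{-\tau(q^2+{\bf y}\cdot\boldsymbol\sigma)}=\frac1{16\pi\tau}\int_\Gamma\frac{dt}{2\pi i}\,\frac t\Delta\,(1-{\bf n}\cdot\boldsymbol\sigma)\,e^{\tau W}.$$

Multiply by $4\pi\tau e^{-\tau u}$ and integrate over $\tau$. For $u>\sup_\Gamma{\rm Re}\,W$ this gives

$$4\pi\int_{\bf p}G^2=\frac14\int_\Gamma\frac{dt}{2\pi i}\,\frac t\Delta\,\frac{1-{\bf n}\cdot\boldsymbol\sigma}{u-W(t)} .$$

The integrand is $O(|t|^{-3/2})$, so we may close the contour on the right. There $\Delta$ is analytic and nonzero, and $W-t/4$ is bounded. By Rouché's theorem, exactly one pole is enclosed when $u$ is large. The integral is then $t(1-{\bf n}\cdot\boldsymbol\sigma)/(4\Delta W')$, which is Eq. (8). Both sides are analytic for $u>u_c$, so the identity holds throughout that range.

Since $du=W'dt$, Eq. (8) is equivalent to

$$\frac{d{\cal K}}{dt}=\frac{t\,(1-{\bf n}\cdot\boldsymbol\sigma)}{4\Delta}. \tag{11}$$

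Rescaling ${\bf q}$ by $\sqrt u$ in Eq. (5) gives ${\cal K}=\sqrt u+O(u^{-1/2})$, because the term linear in $A{\bf q}$ is odd. This fixes the integration constant and proves Eq. (9).

For ${\rm Im}\,E>0$ the same formulas hold, with $t$ the unique root in the lower half-plane and the path of integration kept in that half-plane. Indeed, no root can cross the real axis while ${\rm Im}\,u<0$. At large $|u|$ one root is close to $4u$, and the others approach the poles of $W$ from above.

### B. The initial bound state

Let $|S\rangle$ be the spin singlet. We consider a molecule with $E_0$ below the spectrum of $H_i$. Its wave function and energy obey [3,4]

$$\phi({\bf p})={\cal C}^{-1/2}(H_i-E_0)^{-1}|S\rangle,\qquad \frac1{4\pi a_s}=-\int_{\bf p}\left[\langle S|(H_i-E_0)^{-1}|S\rangle-p^{-2}\right]. \tag{12}$$

Here ${\cal C}$ normalizes $\phi$, and $1/{\cal C}$ is the contact of the molecule. The transferred state is the two-component spinor

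$$\chi({\bf p})=\sqrt2\,(1\otimes\langle\downarrow|)\,\phi({\bf p}).$$

Its squared norm is the mean number $N_\downarrow$ of spin-down atoms, so $\int F\,d\omega=N_\downarrow$.

Define $\chi_\infty={\cal C}^{-1/2}|\uparrow\rangle$ and $\xi({\bf p})=\sqrt2\,(1\otimes\langle\downarrow|M_2)\phi$. Then

$$(H_f-E_0)\chi=\chi_\infty-\xi,\qquad \int_{\bf p}\left(\chi-\frac{\chi_\infty}{p^2}\right)=-\frac{\chi_\infty}{4\pi a_s}. \tag{13}$$

The first relation is a projection of the Schrödinger equation. The second follows from Eq. (12), because the triplet part of $\phi$ is odd in ${\bf p}$.

### C. The final states

The final-state interaction has rank two, so the ladder sum is exact. This is Krein's resolvent formula [16]. The $T$ matrix is $4\pi(\alpha-{\cal K})^{-1}$, and

$$R=\int_{\bf p}\chi^\dagger G\,(\chi-\gamma),\qquad \gamma=4\pi(\alpha-{\cal K})^{-1}v,\qquad v=\int_{\bf p}G\chi . \tag{14}$$

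Equations (3), (9) and (14) give the complete spectrum.

A bound state below $E_{\rm th}$ has the form $Gz$, where $(\alpha-{\cal K})z=0$. Equation (8) supplies its norm, so the weight of the corresponding bound-bound line is

$$Z=\frac{4\pi\Delta}{t}\,\frac{|z^\dagger v|^2}{z^\dagger(1+{\bf n}\cdot\boldsymbol\sigma)^{-1}z}. \tag{15}$$

At a degenerate root one sums over two orthogonal bound states.

By Eq. (8), both eigenvalues of ${\cal K}-\alpha$ increase strictly with $u$, and they tend to $+\infty$. *The number of final bound states below the continuum thus equals the number of negative eigenvalues of ${\cal K}-\alpha$ in the limit $t\downarrow t_c$.*

Equation (11) describes this limit in every case. It also gives the density of states $\rho=\int_{\bf p}\delta(H_f-E)=-{\rm Im}\,{\cal K}/4\pi^2$ at small $\varepsilon=E-E_{\rm th}$. If $t_c=\beta$, then $\Delta\propto(t-\beta)^{d/2}$. The difference $t-t_c$ is linear in $u-u_c$ when $|{\bf n}_c|<1$, and is proportional to its square root when $|{\bf n}_c|=1$. There are three cases.

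| Case | Condition | ${\rm Tr}\,\rho\propto$ | Eigenvalues of ${\cal K}$ that tend to $-\infty$ |
|---|---|---|---|
| (a) | $t_c>\beta$ | $\varepsilon^{1/2}$ | none |
| (b) | $t_c=\beta$, $\lVert{\bf n}_c\rVert<1$ | $\varepsilon^{1-d/2}$ | none if $d=1$; both if $d\ge2$ |
| (c) | $t_c=\beta$, $\lVert{\bf n}_c\rVert=1$ | $\varepsilon^{(2-d)/4}$ | none if $d=1$; one if $d=2$ |

In case (b) the matrix $1-{\bf n}_c\cdot\boldsymbol\sigma$ is positive definite, while in case (c) it has rank one. Case (c) cannot occur for $d=3$, where $t_c=\beta$ forces ${\bf b}=0$.

Case (b) with $d\ge2$ therefore has exactly two bound states for all nonzero $a_\uparrow,a_\downarrow$. Case (c) with $d=2$ has at least one. In the remaining cases the count follows from the finite matrix (9) at $t=t_c$.

### D. Momentum-resolved rf spectroscopy

Wherever $\alpha-{\cal K}$ is invertible, the Lippmann-Schwinger equation shows that rescattering replaces the outgoing amplitude $\chi({\bf p})$ by $\chi({\bf p})-\gamma$. The spectrum resolved in the outgoing momentum is

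$$F({\bf p},\omega)=(\chi-\gamma)^\dagger\,\delta(H_f-E)\,(\chi-\gamma). \tag{16}$$

Its integral over ${\bf p}$ reproduces Eq. (3), since ${\rm Im}(\alpha-{\cal K})=4\pi^2\rho$. Setting $\gamma=0$ gives the spectrum $F_0$ without final-state interactions.

Let $w=\int_{\bf p}\delta(H_f-E)\chi$, and write $v=v_P+i\pi w$ and ${\cal K}={\cal K}_P-4\pi^2i\rho$. Where $\rho$ is invertible, put $\bar\chi=\rho^{-1}w$. Then

$$(\alpha-{\cal K})(\bar\chi-\gamma)=(\alpha-{\cal K}_P)\bar\chi-4\pi v_P\equiv Q .$$

Completing the square in Eq. (16) gives a decomposition of Fano type [17]:

$$F=F_{\rm bg}+\big\|\rho^{1/2}(\alpha-{\cal K})^{-1}Q\big\|^2,\qquad F_{\rm bg}=F_0-w^\dagger\rho^{-1}w\ge0 . \tag{17}$$

The background $F_{\rm bg}$ is the minimum of the integral of Eq. (16) over all constant spinors $\gamma$. It is a lower bound on the spectrum that holds for all final-state scattering lengths.

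### E. Threshold, tail and clock shift

*Threshold.* Consider case (b) with $d=2$ or $3$. By Eq. (7), the lower band has its minimum on a circle or a sphere and grows quadratically away from it. The bands do not touch there, since $|{\bf y}|=\beta/2$.

In normal coordinates about this set, $\rho$ and $w$ are each $\varepsilon^{1-d/2}$ times a smooth function of $\varepsilon$. The leading coefficient of $\rho$ is positive definite, so $\bar\chi$ is smooth up to threshold. The energies near the edge contribute

$$4\pi\int dE'\,\rho(E')\,\frac{\bar\chi(E')-\bar\chi(E)}{E'-E}$$

to ${\cal K}_P\bar\chi+4\pi v_P$. This is bounded, and hence so is $Q$. Equation (11) shows that $\|(\alpha-{\cal K})^{-1}\|$ is $O(1/|\ln\varepsilon|)$ for $d=2$ and $O(\varepsilon^{1/2})$ for $d=3$. Therefore

$$F=F_{\rm bg}+\begin{cases}O(1/\ln^2\varepsilon),&d=2,\\ O(\varepsilon^{1/2}),&d=3.\end{cases} \tag{18}$$

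Only the background can retain a step or a divergence at the edge.

*Tail.* Equation (13) gives $\omega G\chi=G(\chi_\infty-\xi)-\chi$. Integrating over ${\bf p}$, we obtain

$$4\pi\omega v=(a_s^{-1}-{\cal K})\chi_\infty-\zeta,\qquad \zeta=4\pi\int_{\bf p}G\xi,$$

and hence

$$\omega\gamma=\chi_\infty+g,\qquad g=(\alpha-{\cal K})^{-1}\left[(a_s^{-1}-a_\uparrow^{-1})\chi_\infty-\zeta\right]. \tag{19}$$

On the energy shell, $\chi-\gamma$ in Eq. (16) may thus be replaced by $-(\xi+g)/\omega$.

At large momentum,

$$\xi=\sum_j\frac{p_j\xi_j}{p^2}+O(p^{-2}),\qquad \|\xi_j\|^2=\frac{\langle\downarrow|(M^{(j)})^2|\downarrow\rangle}{\cal C}.$$

Rescale ${\bf p}$ by $|E|^{1/2}$ in $\zeta$ and ${\cal K}$. For $E>0$, first move the radial contour below the poles of $G$, which is allowed because the integrands are rational. The leading term of $\zeta$ is odd in ${\bf p}$. It follows that $\zeta=O(|E|^{-1/2})$ and ${\cal K}=\sqrt{-E}+O(1)$, so

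$$g=-(a_s^{-1}-a_\uparrow^{-1})\,\chi_\infty/\sqrt{-E}+O(|E|^{-1}).$$

At large $\omega$ the two shells merge to leading order, with density of states $\sqrt\omega/4\pi^2$. The cross term between $\xi$ and $g$ averages to zero, which leaves

$$\lim_{\omega\to\infty}\omega^{5/2}F=\frac1{4\pi^2{\cal C}}\left[\left(\frac1{a_s}-\frac1{a_\uparrow}\right)^2+\frac13\sum_j\langle\downarrow|(M^{(j)})^2|\downarrow\rangle\right]. \tag{20}$$

The first term is the known one [11]. The second survives at $a_\uparrow=a_s$ and is independent of the Zeeman field and ${\bf K}$, apart from the common factor $1/{\cal C}$.

*Clock shift.* The same identities give $\omega R+N_\downarrow=-\int_{\bf p}\chi^\dagger G(\xi+g)$. Multiply by $\omega$ and let $\omega\to-\infty$. The left side tends to $-\int\omega F\,d\omega$. On the right, $-\omega G\to1$ in the $\xi$ term, and $\omega v\simeq-\sqrt{-E}\,\chi_\infty/4\pi$ in the $g$ term. Thus

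$$\int\omega F\,d\omega=\frac{a_s^{-1}-a_\uparrow^{-1}}{4\pi{\cal C}}-\int_{\bf p}\chi^\dagger\xi . \tag{21}$$

For $M=0$ this is the sum rule of Ref. [10].

## IV. Equal Rashba and Dresselhaus coupling

### A. The final states

Let the Raman beams transfer momentum $2\lambda$ along $x$, with coupling $h$ and detuning $2D$. We label states by the laboratory momentum of their $\downarrow$ component, so that

$$M({\bf k})=\begin{pmatrix}2\lambda k_x+2\lambda^2+D&h\\ h&-D\end{pmatrix}.$$

The stationary molecule of Ref. [5] has $D=0$ and ${\bf K}=-2\lambda\,{\bf e}_x$. In Eq. (4),

$$B={\rm diag}(0,0,\lambda^2),\quad {\bf b}=(h,0,b_z),\quad b_z=D+\tfrac12\lambda(K_x+\lambda),\quad c=\tfrac34\lambda^2+\tfrac12\lambda K_x .$$

With $t=\eta^2+\lambda^2$, Eq. (9) becomes

$${\cal K}=\frac\eta2+\frac{b_z}\eta\sigma_z+\frac h\lambda\arctan\!\left(\frac\lambda\eta\right)\sigma_x,\qquad u=\frac{\eta^2+\lambda^2}4+\frac{h^2}{\eta^2+\lambda^2}+\frac{b_z^2}{\eta^2}. \tag{22}$$

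The final bound states lie at $\omega=c-u-E_0$, where $\eta>\eta_c$ solves

$$\left(\frac\eta2+\frac{b_z}\eta-\frac1{a_\uparrow}\right)\left(\frac\eta2-\frac{b_z}\eta-\frac1{a_\downarrow}\right)=\frac{h^2}{\lambda^2}\arctan^2\frac\lambda\eta . \tag{23}$$

For $b_z\ne0$, the threshold $\eta_c$ is the positive root of $4h^2/(\eta^2+\lambda^2)^2+4b_z^2/\eta^4=1$. For $b_z=0$, it is given by $\eta_c^2=\max(2|h|-\lambda^2,0)$.

There are two bound states exactly when, at $\eta_c$, both factors on the left of Eq. (23) are negative and their product exceeds the right side. Raman coupling thus makes the spectrum depend on $a_\downarrow$, which plays no role at $h=0$.

### B. Momentum-resolved rf spectroscopy

Write $M_1=\sum_s\mu_s\Pi_s$ and $M_2=\sum_{s'}\mu'_{s'}\Pi'_{s'}$ in terms of their spectral projectors, which depend only on $p_x$. Define $\chi_{ss'}=\sqrt{2/{\cal C}}\,(\Pi_s\otimes\langle\downarrow|\Pi'_{s'})|S\rangle$. The transverse integrals in Eqs. (14) and (16) are elementary:

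$$v=\frac1{8\pi^2}\int dp_x\sum_{ss'}\frac{\chi_{ss'}}{\omega+\mu'_{s'}}\ln\frac{p_x^2+\mu_s+\mu'_{s'}-E_0}{p_x^2+\mu_s-E}, \tag{24}$$

$$F(k_x,\omega)=\frac1{8\pi^2}\sum_s\Theta(E-p_x^2-\mu_s)\left\|\sum_{s'}\frac{\chi_{ss'}}{\omega+\mu'_{s'}}-\Pi_s\gamma\right\|^2 . \tag{25}$$

Here $k_x=K_x/2-p_x$ is the momentum of the transferred atom. At $\gamma=0$, Eq. (25) is the two-branch spectrum of Refs. [5,6]. The spin-orbit term in Eq. (20) vanishes for this coupling.

## V. Rashba and other time-reversal-invariant couplings

### A. The initial and final states

Now take $M=m_0+(A{\bf k})\cdot\boldsymbol\sigma$ with any $A$, and ${\bf K}=0$. Put $Y=(A{\bf p})\cdot\boldsymbol\sigma$ and $u_0=2m_0-E_0$. Since $(1\otimes Y)|S\rangle=-(Y\otimes1)|S\rangle$,

$$\chi=(p^2+2Y+u_0)^{-1}\chi_\infty .$$

Terms odd in $Y$ are odd in ${\bf p}$, so the matrices obtained by integrating over ${\bf p}$ are all scalars. Rescaling ${\bf p}$ by 2 in Eq. (12) and using Eqs. (8) and (9), we find

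$$\frac1{a_s}=2{\cal K}\!\left(\frac{u_0}4\right)=\sqrt{u_0}-\frac12\int_{u_0}^\infty\left[\frac{t}{\Delta(t)}-\frac1{\sqrt t}\right]dt,\qquad {\cal C}=\frac{u_0}{8\pi\Delta(u_0)} . \tag{26}$$

At $u_0=\beta$ this gives the critical scattering length of Ref. [3] for arbitrary anisotropy.

The overlap is $v=I\chi_\infty/4\pi$, where $I=4\pi\int_{\bf p}(p^2+Y+u)^{-1}(p^2+2Y+u_0)^{-1}$. The two factors commute. A Feynman parameter therefore combines them into the square of a propagator with coupling $(1+\theta)A$, and Eq. (8) gives

$$I=\int_0^1\frac{4u_\theta\,d\theta}{\sqrt{\det[4u_\theta-(1+\theta)^2B]}},\qquad u_\theta=(1-\theta)u+\theta u_0 . \tag{27}$$

### B. The rf spectrum

Equation (14) now reads

$$R=\frac1{4\pi{\cal C}}\left[-\frac{\partial I}{\partial u_0}+\frac{I^2}{{\cal K}-1/a_\uparrow}\right],\qquad u=u_0-m_0-\omega-i0, \tag{28}$$

with the derivative taken at fixed $u$. The spectrum does not depend on $a_\downarrow$. A root of ${\cal K}(u)=1/a_\uparrow$ gives a single line of weight

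$$Z=\frac{\Delta(u_0)\,\Delta(4u)}{2u_0u}\,I^2>0 . \tag{29}$$

For $d\ge2$ this line exists for every $a_\uparrow\ne0$. The second bound state found in Sec. III C is dark.

For $d\ge2$ the background also vanishes at threshold. On the shell, $p^2+2Y+u_0$ has an eigenvalue that differs from its positive threshold value by $O(\varepsilon^{1/2})$. The minimum property of $F_{\rm bg}$ then gives $F_{\rm bg}=O(\varepsilon\rho)$. By Eq. (18), every nonzero $a_\uparrow$ removes both the step of $F_0$ for $d=2$ and its $\varepsilon^{-1/2}$ divergence for $d=3$.

As a check, let $A\to0$ and write $u=\kappa^2$, $u_0=\kappa_0^2$. Then $I=1/(\kappa+\kappa_0)$, and Eq. (28) gives, for $\omega>\kappa_0^2$ and $m_0=0$,

$$F=\frac{2\kappa_0\sqrt{\omega-\kappa_0^2}\;(\kappa_0-1/a_\uparrow)^2}{\pi\omega^2\,(\omega-\kappa_0^2+1/a_\uparrow^2)} .$$

This is the line shape of Chin and Julienne [8].

### C. Results for pure Rashba coupling

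We set the coupling strength to one and $m_0=1/2$, as in Ref. [5], so that $B={\rm diag}(1,1,0)$. For a binding energy $E_b$, define

$$u_0=\kappa_0^2=1+E_b,\quad u=\kappa^2=E_b+\tfrac12-\omega,\quad \omega_c=E_b+\tfrac14,$$

$$\nu=u_0-u=\omega+\tfrac12,\qquad L=\sqrt{\nu^2-\nu+u}=\sqrt{(\omega-\tfrac12)^2+E_b}.$$

For $u<0$ take $\kappa=-i\sqrt{-u}$. Let $\ell(x)=\frac12\ln|(1+x)/(1-x)|$ for real $x$, and $\ell(ix)=i\arctan x$. Equation (26) reduces to the known relation $1/a_s=\kappa_0-\ell(\kappa_0)$ [3,4], and ${\cal C}=\kappa_0/(8\pi E_b)$.

The substitution $x=\sqrt{u_\theta}$ turns Eq. (27) into

$$I=\int_\kappa^{\kappa_0}\left[\frac{x}{(x+\nu)^2-L^2}-\frac{x}{(x-\nu)^2-L^2}\right]dx .$$

An antiderivative is

$$\ell\!\left(\frac{2\nu x}{x^2+\nu-u}\right)+\frac\nu L\,\ell\!\left(\frac{2Lx}{x^2-\nu+u}\right).$$

For $u<0$ the path runs from $\kappa$ to $0$ and then along the real axis. For $\omega>\omega_c$ it passes below one pole, at $x=\nu-L$, whose residue is $(\nu-L)/2L$. Hence

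$$I=\ell(\kappa_0)-\ell(2\kappa)+\frac\nu L\left[\ell\!\left(\frac u{L\kappa_0}\right)-\ell\!\left(\frac{2L\kappa}{2u-\nu}\right)\right]+\frac{i\pi}2\left(\frac\nu L-1\right)\Theta(\omega-\omega_c), \tag{30}$$

while Eq. (9) gives

$${\cal K}=\kappa-\tfrac12\ell(2\kappa)-\tfrac{i\pi}4\,\Theta(\omega-\omega_c). \tag{31}$$

Equations (28), (30) and (31) express the entire spectrum in elementary functions.

Without final-state interactions, the spectrum between the two branch thresholds is

$$F_0=\frac{E_b\,(3\omega/2-\omega_c)}{\kappa_0L^3},\qquad \omega_c<\omega<\omega_c+\tfrac14 .$$

It starts with a step of height $E_b/(2\kappa_0\omega_c^2)$, the feature identified in Ref. [5].

With final-state interactions, we insert $\rho=1/16\pi$ and $\bar\chi=2(\nu/L-1)\chi_\infty$ in Eq. (17). The divergent logarithms in $Q$ cancel, because $(2u-\nu)^2-4L^2u=\nu^2(1-4u)$. At threshold $Q\to(1/a_\uparrow-\alpha_*)\chi_\infty/\omega_c$, where

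$$\alpha_*=\frac12+\omega_c\,\ell(\kappa_0)+\left(\omega_c+\frac12\right)\left[\ell\!\left(\frac1{4\omega_c\kappa_0}\right)-\ln\!\left(1+\frac1{2\omega_c}\right)\right].$$

Also ${\rm Re}\,{\cal K}=\frac12+\frac14\ln\varepsilon+o(1)$. For $1/a_\uparrow\neq\alpha_*$ and $\varepsilon=\omega-\omega_c\to0^+$, we obtain

$$F\simeq\frac{8E_b}{\kappa_0\omega_c^2}\,\frac{(1/a_\uparrow-\alpha_*)^2}{(\ln\varepsilon+2-4/a_\uparrow)^2+\pi^2}. \tag{32}$$

This onset has the form known for two-dimensional dimers [9]. The step is recovered only if $a_\uparrow\to0$ is taken before $\varepsilon\to0$. For weak final-state interactions the affected window is exponentially narrow, whereas for $|a_\uparrow|\gtrsim1$ the logarithm is set by the spin-orbit energy itself.

At high frequency, Eq. (20) has the coefficient $(a_s^{-1}-a_\uparrow^{-1})^2+2/3$. Without spin-orbit coupling, $a_\uparrow=a_s$ puts all the weight into one bound-bound line. With Rashba coupling, no choice of final-state scattering lengths can do so.

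## VI. Conclusions

We have obtained the exact rf spectrum of a spin-orbit-coupled molecule with final-state interactions, for any linear coupling, Zeeman field and total momentum. The closed-form pair propagator determines all final bound states below the continuum. The continuum contains a background that final-state interactions cannot remove, and its tail carries a spin-orbit term that persists at equal initial and final scattering lengths. For Rashba molecules at rest, the threshold step gives way to a bound-bound line and a logarithmic onset.

These results hold for two atoms with zero-range interactions in linear response. For a general coupling with a Zeeman field or nonzero ${\bf K}$, the initial energy and the overlaps with $\chi$ remain three-dimensional integrals of explicit rational functions. We have reduced the overlaps further only in Secs. IV and V. In a dilute molecular gas, the spectrum should be averaged over ${\bf K}$. Collisions between molecules and the response of unpaired atoms are not treated here.
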